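\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The density of Schur roots of a wild quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Schur roots of a wild quiver have a natural density among its
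positive roots. This density is positive, it equals $1$ only for quivers with two
vertices, and its values are dense in $[0,1]$. We also find wild quivers in which
universal extension functors, started from Schur roots, reach an arbitrarily small
proportion of the roots.
\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Kac \cite{kac1}, the dimension vectors of the indecomposable
representations of a quiver are the positive roots of the associated Kac-Moody
algebra. The best understood roots are the {\em Schur roots}, those for which a
general representation is indecomposable. They are the building blocks of the
canonical decomposition \cite{kac2,sch}, and an algorithm of Derksen and Weyman
\cite{dw} recognizes them one at a time. Their global distribution is much less
clear. Already with three vertices, the imaginary Schur roots can fill a non-convex
region with infinitely many sides \cite{dw,dw2}.

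In \cite{weist}, Weist constructed indecomposable tree modules for all imaginary
Schur roots, a case of Ringel's conjecture that they exist for every root. He
pointed out that little is known about the ratio of Schur to non-Schur roots, so
that it is hard to tell what share of the conjecture his theorem covers. The
standard way of passing to non-Schur roots is through Ringel's universal extension
functors \cite{ringel1}. Wiedemann \cite{wie} found a real root representation that
these functors do not produce, and Weist suggested that examples of this kind are a
minority among the non-Schur roots.

We take up the question left open there: {\em what proportion of the roots of a
wild quiver are Schur roots?} We count roots by height, and express the answer as a
ratio of volumes inside the imaginary cone. (Volumes of cones of dimension vectors
were used earlier by Hille \cite{hille} for tilting modules.) To produce non-Schur
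roots in quantity, we embed the root system of a smaller wild quiver into the given
one, using the perpendicular categories studied by Strauss \cite{strauss}. Our main
result is that the proportion always exists, that it is positive, and that it is
less than $1$ for {\em every} wild quiver with at least three vertices. In fact we
find all numbers of real summands that occur in canonical decompositions with
positive frequency. The last section shows that the proportion can be close to any
number in $[0,1]$, and that Wiedemann's phenomenon can be the typical one.

Real roots have density zero, so these results do not compare real Schur roots with
real roots. Nor do they decide Ringel's conjecture.

\section{Roots of wild quivers}
We first fix notation; see \cite{kacbook} for root systems and \cite{kerner3} for
wild quivers. Representations are finite dimensional over $\mathbb{C}$. Quivers are
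finite, connected and without oriented cycles. Let $Q$ be a quiver with vertex set
$I$, and let $n=|I|$. The {\em Euler form} on $\R^I$ is
$$\eu{x}{y}=\sum_{i\in I}x_iy_i-\sum_{i\to j}x_iy_j ,$$
and $\eu{\dv X}{\dv Y}=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)$. Put
$(x,y)=\eu{x}{y}+\eu{y}{x}$ and $\hgt x=\sum x_i$. If $\eu{\beta}{\beta}=1$, let
$s_\beta(x)=x-(x,\beta)\beta$. The Weyl group $W$ is generated by the reflections
in the standard basis vectors $\eps_i$. Set
$$K=\{x\in\R^I_{\geq0}:(x,\eps_i)\leq0\ \ \forall i\},\qquad
Z=\{x\in\R^I: wx\geq0\ \ \forall w\in W\}.$$
Thus $Z$ is a closed convex $W$-invariant cone, the {\em imaginary cone}. We write
$Z^\circ$ for its interior.

By a {\em root} we mean a positive root. The real roots are the $W$-conjugates of
the $\eps_i$ that lie in $\N^I$; they satisfy $\eu{\al}{\al}=1$. The imaginary
roots are the $W$-conjugates of the nonzero lattice points of $K$ with connected
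support; they satisfy $\eu{\al}{\al}\leq 0$. A {\em brick} is a representation with
endomorphism ring $\mathbb{C}$, and a brick without self-extensions is {\em
exceptional}. The Schur roots are the dimension vectors of bricks, and the real
Schur roots are those of exceptional representations. We write $\ext(\al,\beta)$
for the least value of $\dim\Ext^1(X,Y)$ with $\dv X=\al$, $\dv Y=\beta$.

\begin{theorem}\label{candec}
(Kac \cite{kac2}, Schofield \cite[Theorems 4.4 and 5.4]{sch})
\begin{enumerate}
\item Each $\al\in\N^I$ is, uniquely up to order, a sum $\beta_1+\cdots+\beta_s$ of
Schur roots with $\ext(\beta_i,\beta_j)=0$ for $i\neq j$. A general representation
of dimension $\al$ is a direct sum of bricks $B_i$ of dimensions $\beta_i$, with
$\Ext^1(B_i,B_j)=0$ for $i\neq j$.
\item If $\al$ is a root, at most one imaginary root (possibly repeated) occurs
among the $\beta_i$.
\item $\ext(\al,\beta)=0$ if and only if $\eu{\al'}{\beta}\geq0$ whenever a general
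representation of dimension $\al$ has a subrepresentation of dimension $\al'$. This
holds if and only if $\eu{\al}{\beta''}\geq0$ whenever a general representation of
dimension $\beta$ has a quotient of dimension $\beta''$.
\end{enumerate}
\end{theorem}

The expression in (1) is the {\em canonical decomposition}, and the $\beta_i$ are
the {\em summands} of $\al$. Let $r(\al)$ be the number of distinct real roots
among them. The {\em density} of a set $S$ of roots is
$$\lim_{N\to\infty}\frac{\#\{\al\in S:\hgt\al\leq N\}}
{\#\{\al\text{ a root}:\hgt\al\leq N\}},$$
if this limit exists. The quiver $Q$ is {\em wild} if its underlying graph is
neither Dynkin nor Euclidean. We can now state our main result.

\begin{theorem}\label{main}
Let $Q$ be a wild quiver with $n$ vertices. For each $r\geq0$, the roots $\al$ with
$r(\al)=r$ have a density $\delta_r(Q)$. These densities sum to $1$, and
$\delta_r(Q)>0$ if and only if $r\leq n-2$. The Schur roots have density
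$\delta_0(Q)$. In particular their density is positive, and it is $1$ if and only
if $n=2$.
\end{theorem}

The proof uses some Auslander-Reiten theory. Let $\tau$ be the Auslander-Reiten
translation. With $D$ the vector space dual, we have
$$\Ext^1(X,Y)\cong D\Hom(Y,\tau X)\cong D\Hom(\tau^{-1}Y,X).$$
The Coxeter transformation $\Phi\in W$ is defined by $\eu{x}{y}=-\eu{y}{\Phi x}$; it
preserves the Euler form. An indecomposable is preprojective, preinjective or {\em
regular}, and in the first two cases it is exceptional. There are no nonzero maps
from preinjective to regular, or from regular to preprojective representations. On
regular representations, $\tau$ is an equivalence that preserves $\Ext^1$ and acts
on dimension vectors by $\Phi$. For $E$ exceptional, $E^\perp$ denotes the category
of all $Y$ with $\Hom(E,Y)=0=\Ext^1(E,Y)$. It is an exact abelian subcategory
closed under extensions.

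\begin{theorem}\label{wild}
Let $Q$ be wild.
\begin{enumerate}
\item (Baer \cite{baer}, Kerner \cite{kerner1}) If $X,Y$ are regular
indecomposables, then $\Hom(X,\tau^mY)\neq0$ and $\Hom(X,\tau^{-m}Y)=0$ for all
large $m$.
\item (Ringel \cite{ringel2}, Strauss \cite{strauss}) If $n\geq3$, there is a
regular exceptional $E$ whose Auslander-Reiten sequence $0\to\tau E\to M\to E\to0$
has indecomposable middle term. For such $E$, the category $E^\perp$ is equivalent
to the category of representations of a (connected) wild quiver with $n-1$
vertices.
\end{enumerate}
\end{theorem}

From now on $Q$ is wild. For $w\in W$, let $\Inv(w)$ be the finite set of real
roots $\beta$ with $w^{-1}\beta<0$. The next lemma collects standard facts about
$Z$; we include the short proof.

\begin{lemma}\label{cone}
\begin{enumerate}
\item $K$ has nonempty interior, and $Z^\circ\subset\bigcup_w wK\subset Z$.
\item If $x\in wK$ and $\beta$ is a real root with $(x,\beta)>0$, then
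$\beta\in\Inv(w)$.
\item Every imaginary root lies in $Z$. Every lattice point $\al\in Z^\circ$ is an
imaginary root with $\eu{\al}{\al}<0$.
\end{enumerate}
\end{lemma}

\noindent
{\em Proof:} Statement (2) holds because $w^{-1}x\in K$ pairs nonpositively with
every positive vector. The cone $K$ has nonempty interior by \cite[Theorem
4.3]{kacbook}, and $wx\geq x$ for $x\in K$ by \cite[Proposition 3.12]{kacbook}. So
$K\subset Z$, and $Z$ contains the imaginary roots.

For $x\in Z$, let $\nu(x)$ be the number of real roots $\beta$ with $(x,\beta)>0$.
If $x$ is a lattice point, a conjugate of least height lies in $K$, so
$\nu(x)<\infty$ by (2). A point $x\in Z^\circ$ is a positive combination of lattice
points of $Z$, so again $\nu(x)<\infty$. If $(x,\eps_i)>0$, reflecting in $\eps_i$
lowers $\nu(x)$ by one. Hence $x$ is conjugate to a point of $K$.

Finally, a lattice point $\al\in Z^\circ\cap K$ has all coordinates positive, so it
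is an imaginary root. Moreover $(\al,\al)=\sum\al_i(\al,\eps_i)\leq0$, and equality
would make $Q$ Euclidean. \qed

\medskip
For a cone $C\subset\R^I_{\geq0}$, let $\vol C$ be the volume of
$\{x\in C:\hgt x\leq1\}$. If $C$ is a Boolean combination of finitely many convex
cones, it has $(\vol C+o(1))N^n$ lattice points of height at most $N$. Call a
subset of $\N^I$ {\em negligible} if it has $o(N^n)$ points of height at most $N$.
The real roots lie on a quadric, so they are negligible; so are the lattice points
of $\partial Z$. By lemma \ref{cone}, the roots thus agree with the lattice points
of $Z^\circ$ up to a negligible set, and
\begin{equation}\label{count}
\#\{\al\text{ a root}:\hgt\al\leq N\}=(\vol Z+o(1))N^n,\qquad \vol Z>0 .
\end{equation}

\begin{lemma}\label{interior}
Let $\al$ be a lattice point of $Z^\circ$. Then $\al$ is a Schur root if and only
if $r(\al)=0$. Moreover $r(\al)\leq n-2$.
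\end{lemma}

\noindent
{\em Proof:} The summands satisfy $\eu{\beta_i}{\beta_j}\geq0$ for $i\neq j$. Since
$\eu{\al}{\al}<0$, some summand $\gamma$ has $\eu{\gamma}{\gamma}<0$, and $\gamma$
is not repeated. By theorem \ref{candec}(2) the other summands are real. This gives
the first claim.

Let $r=r(\al)$, and let $B_0,\dots,B_r$ be the distinct bricks in a general
representation of dimension $\al$. By \cite[Lemma 4.1]{hr}, a nonzero map $X\to Y$
of indecomposables with $\Ext^1(Y,X)=0$ is injective or surjective. It follows, as
usual, that there is no cycle of nonzero maps between distinct $B_i$. Indeed, such a
cycle would contain a proper surjection followed by a proper injection. Their
composite is nonzero and neither injective nor surjective, which contradicts the
cited lemma or the fact that the $B_i$ are bricks.

So in a suitable order, the matrix $[\eu{\dv B_i}{\dv B_j}]$ is triangular, with
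diagonal entries $1,\dots,1$ and $\eu{\gamma}{\gamma}$. Its determinant is
negative, whence the $r+1$ vectors $\dv B_i$ are linearly independent. They are not
a basis of $\R^I$, since the Euler form has determinant $1$ in the standard basis.
Thus $r+1<n$. \qed

\begin{definition}
Let $\beta$ be a real Schur root, with exceptional representation $E$. We let
$D_\beta$ be the polyhedral cone of all $x\in\R^I_{\geq0}$ such that
$$\eu{\dv E'}{x}\geq0\quad\text{and}\quad\eu{x}{\dv E''}\geq0$$
for all subrepresentations $E'$ and all quotients $E''$ of $E$. We let $Z_r$ be the
set of points of $Z$ that lie in exactly $r$ of the cones $D_\beta$.
\end{definition}

By lemma \ref{interior}, theorem \ref{main} follows from the next statement.

\begin{proposition}\label{prop}
The density $\delta_r(Q)$ exists and equals $\vol Z_r/\vol Z$. It is positive for
$0\leq r\leq n-2$.
\end{proposition}

We prove this in sections \ref{three} and \ref{four}.

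\section{Finding real summands}\label{three}
We set out four principles. The first two recognize the real summands of a given
root. The last two construct roots with additional real summands.

\medskip
\noindent
{\bf Principle A:} (recognition) {\em A real Schur root $\beta$ is a summand of
$\al\in\N^I$ if and only if $\al-\beta\in D_\beta$. In that case the summands of
$\al$ are $\beta$ and the summands of $\al-\beta$, and
$\eu{\al}{\beta},\eu{\beta}{\al}\geq1$.}

The exceptional representation of dimension $\beta$ has an open orbit. So by
theorem \ref{candec}(3), a vector $y\in\N^I$ lies in $D_\beta$ exactly when
$\ext(\beta,y)=0=\ext(y,\beta)$. This in turn holds exactly when it holds for each
summand of $y$. Now apply theorem \ref{candec}(1) to $y=\al-\beta$. The
inequalities follow from $\eu{y}{\beta},\eu{\beta}{y}\geq0$.

Note that $\beta\in D_\beta$, so $\beta+D_\beta\subset D_\beta$. If $x$ lies in
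$D_\beta$ but not in $\beta+D_\beta$, then $0\leq\ell(x)<\ell(\beta)$ for one of the
finitely many linear forms $\ell$ defining $D_\beta$. Hence, outside a negligible
set, $\beta$ is a summand of $\al$ if and only if $\al\in D_\beta$.

\medskip
\noindent
{\bf Principle B:} (finiteness) {\em If a point $x$ in the interior of $wK$ lies in
$D_\beta$, then $\beta\in\Inv(w)$.}

Indeed $(x,\beta)\geq0$ on $D_\beta$, whereas $(x,\beta)<0$ for
$\beta\notin\Inv(w)$, because $w^{-1}x$ pairs negatively with each $\eps_i$.

\medskip
\noindent
{\bf Principle C:} (translation) {\em If $\al$ is a lattice point of $Z^\circ$,
then $r(\Phi^m\al)=r(\al)$ for all $m\in\mathbb{Z}$.}

Let $p_i$ and $q_i$ be the dimension vectors of the indecomposable projective and
injective at $i$, so that $\eu{p_i}{x}=x_i=\eu{x}{q_i}$. All $W$-conjugates of
$\al$ have positive coordinates. Therefore, for $j\geq 0$,
$$\eu{\al}{\Phi^{-j}p_i}=-(\Phi^{j+1}\al)_i<0,\qquad
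\eu{\Phi^jq_i}{\al}=-(\Phi^{-j-1}\al)_i<0 .$$
By principle {\bf A}, no summand of $\al$ is preprojective or preinjective. So the
bricks of theorem \ref{candec}(1) are regular, and applying $\tau^m$ to them yields
the canonical decomposition of $\Phi^m\al$.

\medskip
\noindent
{\bf Principle D:} (embedding) Let $n\geq3$. Choose $E$ and $M$ as in theorem
\ref{wild}(2), put $e=\dv E$, and identify $E^\perp$ with the representations of a
wild quiver $Q'$. Primed symbols will refer to $Q'$. Passing to dimension vectors
gives a linear map $\iota:\R^{I'}\to\R^I$ that preserves the Euler forms. It is
injective, and its image is the hyperplane $H=\{x:\eu{e}{x}=0\}$. Since the
inclusion of $E^\perp$ preserves $\Hom$ and $\Ext^1$, the map $\iota$ carries roots
to roots and canonical decompositions to canonical decompositions. We claim:
{\em
\begin{enumerate}
\item $\iota(Z'^{\circ})\subset Z^\circ$.
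\item There is a real Schur root $f\notin H$ such that, for every imaginary root $y$
of $Q'$, we have $\iota(\Phi'^{-m}y)\in D_f$ for all large $m$.
\end{enumerate}}

To prove (1), note that $\iota$ takes the lattice points of $Z'^\circ$ to imaginary
roots, so $\iota(Z')\subset Z$. The set $\iota(Z'^\circ)$ is open in $H$. If it met
$\partial Z$, a supporting hyperplane of $Z$ at such a point would contain this set
and so equal $H$. Then $\eu{e}{\cdot}$ would not change sign on $Z$. But let $X$ be
an indecomposable whose dimension vector $x$ is an imaginary root. It is regular,
$\Phi^mx\in Z$, and
$$\eu{e}{\Phi^mx}=\dim\Hom(E,\tau^mX)-\dim\Hom(\tau^mX,\tau E).$$
By theorem \ref{wild}(1), this is positive for $m\gg0$ and negative for $m\ll0$.

To prove (2), observe first that $\Hom(E,\tau E)=0=\Ext^1(E,E)$, and that the
connecting map $\Hom(E,E)\to\Ext^1(E,\tau E)$ is a nonzero map of one dimensional
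spaces. Hence $M\in E^\perp$, and $M$ is an indecomposable representation of $Q'$.
Let $Y$ be an indecomposable representation of $Q'$ of dimension $y$. It is
regular; put $Y_m=\tau'^{-m}Y$.

Suppose $M$ is regular or preinjective over $Q'$. For large $m$,
$$\Ext^1(Y_m,M)\cong D\Hom(M,Y_{m-1})=0 .$$
This group maps onto $\Ext^1(Y_m,E)$, and $\Ext^1(E,Y_m)=0$ because
$Y_m\in E^\perp$. So we may take $f=e$.

Suppose instead that $M$ is preprojective over $Q'$. Then
$\Ext^1(M,Y_m)\cong D\Hom(Y_m,\tau'M)=0$, and this group maps onto
$\Ext^1(\tau E,Y_m)$. Also $\Ext^1(Y_m,\tau E)\cong D\Hom(E,Y_m)=0$. So we may take
$f=\Phi e$, which is not in $H$ since $\eu{e}{\Phi e}=-1$.

\section{Proof of main result}\label{four}
\noindent
{\em Proof of proposition \ref{prop}:} Fix $w\in W$. By principle {\bf A} and lemma
\ref{cone}(2), the real summands of a lattice point of $wK$ belong to the finite
set $\Inv(w)$. By principle {\bf B}, only the finitely many cones $D_\beta$ with
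$\beta\in\Inv(w)$ meet the interior of $wK$. Cut $wK$ by the hyperplanes defining
these cones. We obtain finitely many open convex cones, each contained in one
$Z_r$. In such a cone, all lattice points outside a negligible set have $r(\al)=r$,
again by principle {\bf A}.

Let $Z^{(L)}$ be the union of the $wK$ with $w$ of length at most $L$. We have
shown that $Z^{(L)}$ has $(\vol(Z_r\cap Z^{(L)})+o(1))N^n$ lattice points with
$\hgt\al\leq N$ and $r(\al)=r$. The rest of $Z$ has
$(\vol(Z\setminus Z^{(L)})+o(1))N^n$ lattice points of height at most $N$. By lemma
\ref{cone}(1), $\vol(Z\setminus Z^{(L)})\to0$ as $L\to\infty$. Together with
\eqref{count}, this gives $\delta_r(Q)=\vol Z_r/\vol Z$. It also shows:

\smallskip
\noindent
$(*)$ {\em If $\delta_r(Q)>0$, there is a nonempty open convex cone in $Z^\circ$ all
of whose lattice points, outside a negligible set, have $r(\al)=r$.}

\smallskip
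It remains to prove positivity. Since $\Inv(1)$ is empty, the interior of $K$ lies
in $Z_0$, so $\delta_0(Q)>0$. We now use induction on $r$. Let $1\leq r\leq n-2$,
and take $Q'$, $\iota$, $f$ from principle {\bf D}. As $r-1\leq(n-1)-2$, we have
$\delta_{r-1}(Q')>0$. Let $\Omega\subset Z'^\circ$ be a cone as in $(*)$ for $Q'$ and
$r-1$. Choose linearly independent lattice points $y_1,\dots,y_{n-1}\in\Omega$; they
are imaginary roots of $Q'$. Take $m$ so large that
$\iota(\Phi'^{-m}y_j)\in D_f$ for every $j$, and let $C$ be the closed cone spanned
by the vectors $\Phi'^{-m}y_j$. Then:
\begin{enumerate}
\item $\iota(C)\subset D_f$, because $D_f$ is convex.
\item All lattice points $y\in C$, outside a negligible subset of $\N^{I'}$, have
$r(y)=r-1$. This is principle {\bf C} for $Q'$.
\item There is an $\eta>0$ such that $\iota y+tf\in Z^\circ$ whenever
$0\neq y\in C$ and $0\leq t\leq\eta\hgt y$. This follows by compactness, since
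$\iota(C\setminus\{0\})\subset Z^\circ$.
\end{enumerate}
Let $y$ be a lattice point of $C$ with $r(y)=r-1$, and let $t$ be an integer with
$1\leq t\leq\eta\hgt y$. By (3), $\al=\iota y+tf$ is a root. By (1) and $t$
applications of principle {\bf A}, its summands are those of $\iota y$ together with
$t$ copies of $f$. The summands of $\iota y$ lie in $H$, and $f$ does not. So
$r(\al)=r$, and different pairs $(y,t)$ give different roots. By (2), this produces
at least $cN^n$ roots of height at most $N$, for some $c>0$ and all large $N$. Hence
$\delta_r(Q)>0$. \qed

\medskip
For example, in every orientation of the diagram $E_{10}$, each of the values
$r(\al)=0,1,\dots,8$ is taken by a positive proportion of the roots.

\section{Values of the density}
Theorem \ref{main} leaves open how small or how large $\delta_0(Q)$ can be. We end
by computing it asymptotically for some families of quivers, which will also show
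how far universal extension functors can reach.

Let $G$ be a quiver with two marked vertices $u\neq v$. Assume that there is no path
from $v$ to $u$, and that deleting $u$ and $v$ leaves a Dynkin quiver $G^0$. The
reflections at the vertices of $G^0$ generate a finite group $W_0$, which does not
change the coordinates $x_u,x_v$. Let $P$ be the cone of vectors $x$ on the vertices
of $G$ with $wx\geq0$ for all $w\in W_0$. In our examples $P$ has nonempty interior.
Let $\mu$ be the probability measure on $P$ with density proportional to
$e^{-\hgt x}$.

{\em Notation}: $G(k,m)$ is the disjoint union of $k$ copies of $G$, together with
$m\geq3$ new arrows from each copy of $u$ to each copy of $v$. It is a wild quiver
without oriented cycles. For this quiver put $Y_m=W_0^kK$.

\begin{lemma}\label{limit}
For fixed $k$, we have $Y_m\subset Z\subset P^k$, and $\mu^k(Y_m)\to1$ as
$m\to\infty$. If $x\in Y_m$ and $\beta$ is a real root with $(x,\beta)>0$, then
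$\beta$ is a root of one of the copies of $G^0$.
\end{lemma}

\noindent
{\em Proof:} The inclusions are clear. The cone $K$ grows with $m$, while the action
of $W_0^k$ does not depend on $m$; so the $Y_m$ increase. Let $x$ be an interior
point of $P^k$, and let $x'$ be a $W_0^k$-conjugate of least height. Then
$(x',\eps_i)\leq0$ at the unmarked vertices. The same holds at the marked vertices
once $m$ is large, as the marked coordinates of $x'$ are positive. Thus $x\in Y_m$
for large $m$. The last claim follows from lemma \ref{cone}(2). \qed

\medskip
For any measurable cone $C$ we have $n!\vol C=\int_Ce^{-\hgt x}dx$. So volume ratios
in $P^k$ may be computed with $\mu^k$. If $\beta$ is a root of a copy of $G^0$, the
linear forms $\eu{\beta}{\cdot}$ and $\eu{\cdot}{\beta}$ involve only the coordinates
on that copy of $G$, and they do not depend on $m$. Proposition \ref{prop}, principle
{\bf B} and lemma \ref{limit} therefore give
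\begin{equation}\label{power}
\lim_{m\to\infty}\delta_0(G(k,m))=
\mu\bigl(\{x: x\notin D_\beta\text{ for all roots $\beta$ of }G^0\}\bigr)^k .
\end{equation}

\begin{theorem}\label{dense}
The numbers $\delta_0(Q)$, for $Q$ wild, are dense in $[0,1]$. For each
$\epsilon>0$, there is a graph with two orientations $Q_1,Q_2$ such that
$\delta_0(Q_1)<\epsilon$ and $\delta_0(Q_2)>1-\epsilon$.
\end{theorem}

\noindent
{\em Proof:} Let $G$ have vertices $u,c,v$, with $a$ arrows $u\to c$ and $a$ arrows
$c\to v$. The only root of $G^0$ is $\eps_c$, and inside the positive orthant
$$P=\{x_c\leq a(x_u+x_v)\},\qquad D_{\eps_c}=\{x_c\geq a\max(x_u,x_v)\}.$$
The integrals of $e^{-\hgt x}$ over $P$ and over $P\setminus D_{\eps_c}$ are
$$1-\frac1{(a+1)^2}\qquad\text{and}\qquad1-\frac2{(a+1)(a+2)} .$$
Their ratio is $1-(a+2)^{-2}$. By \eqref{power},
$$\lim_{m\to\infty}\delta_0(G(k,m))=\Bigl(1-\frac1{(a+2)^2}\Bigr)^k .$$
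As $a$ and $k$ vary, these numbers are dense in $[0,1]$.

Now reverse the arrows between $c$ and $v$. The cone $P$ is unchanged, but
$D_{\eps_c}$ becomes $\{x_c\geq a(x_u+x_v)\}$, which has $\mu$-measure zero. So the
limit in \eqref{power} is $1$ for every $k$. To get $Q_1$ and $Q_2$, take $a=1$, then
$k$ large, then $m$ large. \qed

\medskip
Let $E$ be exceptional of dimension $e$, and let $X$ be an indecomposable of
dimension $x$ with $\Hom(E,X)=0=\Hom(X,E)$. Ringel's universal extension functor
\cite{ringel1} turns $X$ into an indecomposable of dimension $s_e(x)$. Call a root
{\em reachable} if it arises from a Schur root by finitely many such steps
$x\mapsto s_e(x)$, where $E$ and $X$ may be chosen afresh at each step. (The
constructions of \cite{weist} include further gluings, which we do not consider.)

\begin{theorem}\label{reach}
For each $\epsilon>0$, there is a wild quiver whose reachable roots have upper
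density less than $\epsilon$.
\end{theorem}

\noindent
{\em Proof:} We adapt Wiedemann's example \cite{wie}. Let $G$ have the arrows
$$u\to1,\qquad1\to2,\qquad2\to3,\qquad2\to4,\qquad2\to v ,$$
so that $G^0$ is of type $D_4$. Write vectors as $(x_1,x_2,x_3,x_4;x_u,x_v)$. Let
$\beta=(1,2,1,1;0,0)$ be the highest root of $G^0$, let $B$ be its exceptional
representation, and put
$$\xi=(80,120,69,69;30,20).$$
Table \ref{dfour} lists the roots $\gamma$ of $G^0$, up to exchanging the vertices
$3$ and $4$.

\begin{table}[h]
\begin{tabular}{c|rrrr}
$\gamma$&$\eu{\gamma}{\xi}$&$\eu{\xi}{\gamma}$&$\eu{\gamma}{\beta}$&$\eu{\beta}{\gamma}$\\
\hline
$1000$&$-40$&$50$&$-1$&$1$\\
$0100$&$-38$&$40$&$0$&$1$\\
$1100$&$-78$&$90$&$-1$&$2$\\
$1110$&$-9$&$39$&$0$&$1$\\
$0010$&$69$&$-51$&$1$&$-1$\\
$0110$&$31$&$-11$&$1$&$0$\\
$0111$&$100$&$-62$&$2$&$-1$\\
$1111$&$60$&$-12$&$1$&$0$\\
$1211$&$22$&$28$&$1$&$1$
\end{tabular}
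\medskip
\caption{Euler form values on the roots of $D_4$}
\label{dfour}
\end{table}

We have $s_\beta\xi=\xi-50\beta=(30,20,19,19;30,20)$. Reflecting this vector at $1$,
$3$ and $4$ gives $(20,20,1,1;30,20)$, which pairs negatively with
$\eps_1,\dots,\eps_4$. All its $W_0$-conjugates are therefore at least as large, so
$\xi$ is an interior point of $P$. Choose an open polyhedral cone $\Omega\subset P$
around $\xi$ on which $\eu{\gamma}{\cdot}$ and $\eu{\cdot}{\gamma}$ have the same signs
as at $\xi$, and on which $(s_\beta x)_1>(s_\beta x)_2$. Then $\mu(\Omega)>0$, and each
$x\in\Omega$ has three properties.
\begin{enumerate}
\item $\beta$ is the only root $\gamma$ of $G^0$ with $\eu{\gamma}{x}\geq0$ and
$\eu{x}{\gamma}\geq0$. This is read from the table.
\item $x\in D_\beta$. Indeed, for indecomposables of a Dynkin quiver, $\Hom$ and
$\Ext^1$ are never both nonzero. So an indecomposable subrepresentation of $B$ has
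$\eu{\gamma}{\beta}>0$, and then $\eu{\gamma}{x}>0$ by the table. Likewise an
indecomposable quotient has $\eu{\beta}{\gamma}>0$, and then $\eu{x}{\gamma}>0$.
\item If $X$ has dimension $s_\beta x$, then $\Hom(B,X)\neq0$. Indeed, the map
$X_1\to X_2$ has a kernel, so the simple representation at $1$ embeds in $X$. It is
also a quotient of $B$.
\end{enumerate}

Now let $\al\in Y_m$ be a root of $G(k,m)$. Suppose that its restriction $x$ to some
copy of $G$, which we call the chosen copy, lies in $\Omega\cap(\beta+D_\beta)$. We
claim that $\al$ is not reachable. By principle {\bf A}, $\beta$ is a summand of
$\al$. As $\al\neq\beta$, the root $\al$ is not Schur.

Suppose next that $\al=s_e(\al')$ is a step as above with $\al'\neq\al$, given by $E$
and $X$. Then
$$\eu{e}{\al}=\dim\Ext^1(X,E)\geq0,\qquad\eu{\al}{e}=\dim\Ext^1(E,X)\geq0,$$
and $(\al,e)>0$. By lemma \ref{limit}, $e$ is a root of a copy of $G^0$, and so
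$\al'\in Y_m$. It is not a root of the chosen copy: otherwise $e=\beta$ by (1), and
the argument of (3) gives $\Hom(E,X)\neq0$. Thus $\al'$ has the same restriction $x$
to the chosen copy, and it satisfies our hypothesis on $\al$. Going back along any
sequence of steps, we never arrive at a Schur root. This proves the claim.

The lattice points of $D_\beta\setminus(\beta+D_\beta)$ are negligible. So by (2),
outside a negligible set, a reachable root either lies outside $Y_m$ or has no
restriction in $\Omega$. Hence the reachable roots have upper density at most
$$\frac{1-\mu^k(Y_m)+(1-\mu(\Omega))^k}{\mu^k(Y_m)} .$$
By lemma \ref{limit}, this tends to $(1-\mu(\Omega))^k$ as $m\to\infty$. It suffices
to take $k$ large, and then $m$ large. \qed

\medskip
Schur roots are reachable, so theorem \ref{reach} has the following consequence.

\begin{corollary}
For each $\epsilon>0$, there is a wild quiver in which, for all large $N$, a
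proportion greater than $1-\epsilon$ of the non-Schur roots of height at most $N$
cannot be obtained from Schur roots by universal extension functors.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{baer}
D.~Baer, {\em Wild hereditary Artin algebras and linear methods},
Manuscripta Math. {\bf 55} (1986), 69--82.

\bibitem{dw}
H.~Derksen and J.~Weyman, {\em On the canonical decomposition of quiver
representations}, Compositio Math. {\bf 133} (2002), 245--265.

\bibitem{dw2}
H.~Derksen and J.~Weyman, {\em The combinatorics of quiver representations},
Ann. Inst. Fourier {\bf 61} (2011), 1061--1131.

\bibitem{hr}
D.~Happel and C.~M. Ringel, {\em Tilted algebras},
Trans. Amer. Math. Soc. {\bf 274} (1982), 399--443.

\bibitem{hille}
L.~Hille, {\em On the volume of a tilting module},
Abh. Math. Sem. Univ. Hamburg {\bf 76} (2006), 261--277.

\bibitem{kac1}
V.~G. Kac, {\em Infinite root systems, representations of graphs and invariant
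theory}, Invent. Math. {\bf 56} (1980), 57--92.

\bibitem{kac2}
V.~G. Kac, {\em Infinite root systems, representations of graphs and invariant
theory II}, J. Algebra {\bf 78} (1982), 141--162.

\bibitem{kacbook}
V.~G. Kac, {\em Infinite dimensional Lie algebras}, third edition,
Cambridge University Press, 1990.

\bibitem{kerner1}
O.~Kerner, {\em Tilting wild algebras},
J. London Math. Soc. (2) {\bf 39} (1989), 29--47.

\bibitem{kerner3}
O.~Kerner, {\em Representations of wild quivers}, in Representation theory of
algebras and related topics, CMS Conf. Proc. {\bf 19}, Amer. Math. Soc., 1996,
65--107.

\bibitem{ringel1}
C.~M. Ringel, {\em Reflection functors for hereditary algebras},
J. London Math. Soc. (2) {\bf 21} (1980), 465--479.

\bibitem{ringel2}
C.~M. Ringel, {\em The regular components of the Auslander-Reiten quiver of a
tilted algebra}, Chinese Ann. Math. Ser. B {\bf 9} (1988), 1--18.

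\bibitem{sch}
A.~Schofield, {\em General representations of quivers},
Proc. London Math. Soc. (3) {\bf 65} (1992), 46--64.

\bibitem{strauss}
H.~Strauss, {\em On the perpendicular category of a partial tilting module},
J. Algebra {\bf 144} (1991), 43--66.

\bibitem{weist}
T.~Weist, {\em Tree modules}, Bull. London Math. Soc. {\bf 44} (2012), 882--898;
arXiv:1011.1203.

\bibitem{wie}
M.~Wiedemann, {\em A remark on the constructibility of real root representations of
quivers using universal extension functors}, J. Algebra {\bf 321} (2009),
1711--1718.

\end{thebibliography}

\end{document}
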